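# A one-page proof of the Marcus–Rosen critical point theorem for Gaussian squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus and Rosen proved that if the squares of a nondegenerate Gaussian pair $G+\alpha c$ are not infinitely divisible for every $\alpha$, then they are infinitely divisible exactly when $|\alpha|\le\alpha_0$, for some $0<\alpha_0<\infty$. We derive this from Feller's criterion by completing one square. The proof uses no estimates and no special functions, and it gives the value of $\alpha_0$.

## 1. The theorem and its background

For a random vector $\eta=(\eta_1,\eta_2)$ write $\eta^2=(\eta_1^2,\eta_2^2)$. Let $G$ be a centered Gaussian vector in $\mathbb R^2$ with covariance matrix $\Gamma$, and let $c\in\mathbb R^2$. Consider the condition

$$
c_1c_2\neq0,\qquad \Gamma_{11}\ge\frac{c_1}{c_2}\Gamma_{12}>0,\qquad \Gamma_{22}\ge\frac{c_2}{c_1}\Gamma_{12}>0. \tag{1}
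$$

**Theorem 1** (Marcus and Rosen [8, Theorem 1.4]). *Suppose that $\Gamma$ is invertible, $\Gamma_{12}\ne0$ and $c\ne0$. If (1) fails, there is $0<\alpha_0<\infty$ such that $(G+\alpha c)^2$ is infinitely divisible for all $|\alpha|\le\alpha_0$ and for no $|\alpha|>\alpha_0$.*

We have written (1) as in the abstract of [8]. The introduction of [8] omits "$>0$". If that weaker condition fails then so does (1), so both readings are covered. The three nondegeneracy assumptions are those under which the proof in [8] is carried out. Section 5 settles the remaining cases and shows that none of the three can be dropped.

### Earlier work

Griffiths [5] and Bapat [1] characterized the centered Gaussian vectors with infinitely divisible squares. Building on work of Eisenbaum and Kaspi [3], Marcus and Rosen [7] determined when $(G+\alpha c)^2$ is infinitely divisible for every $\alpha$. Under the assumptions of Theorem 1, their condition is (1).

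The proof of Theorem 1 occupies most of the 39 pages of [8]. It expands the logarithm of the Laplace transform in a double power series that depends on a large parameter. It then truncates the series and estimates the remaining coefficients in several ranges, using Stirling's formula and a delicate cancellation. The directions $c=(1,1)$, $(1,-1)$ and $(1,0)$ are treated separately, and $\alpha_0$ is not determined.

Kogan [6, Theorem 1.4] proved an upper bound on the critical point in any dimension. For $c=(1,1)$ and $\Gamma_{12}>0$ it reads $\alpha_0^2\le(\Gamma^{-1})_{12}/(2D_1D_2)$, where $D_1,D_2$ are the row sums of $\Gamma^{-1}$. The same constant appears in [8, Remark 5.1], where it governs one range of coefficients. Kogan also shortened the derivation of the coefficient formulas of [8]. The hard part of Theorem 1, however, is the lower bound $\alpha_0>0$.

Zhao [9, Section 13] proved, in any dimension and for any rank, that infinite divisibility of the shifted squares implies that of the centered squares. That section also discusses singular covariances and the critical point for pairs. I have seen only excerpts of it, so I claim no priority for the explicit criterion below or for the remarks in Section 5.

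### What is new

The contribution of this note is a short proof of the following sharp form of Theorem 1.

**Theorem 2.** *Let $\eta$ be a Gaussian vector in $\mathbb R^2$ with mean $m$ and invertible covariance $\Gamma$. Write*

$$
\Gamma^{-1}=\begin{pmatrix}p&-r\\-r&q\end{pmatrix},\qquad \Gamma^{-1}m=\begin{pmatrix}a\\ b\end{pmatrix},\qquad \kappa=r^2+2rab .
$$

*Then $\eta^2$ is infinitely divisible if and only if $\kappa\ge0$.*

In particular, Kogan's bound is attained in dimension two.

The proof rests on two choices. First, we differentiate the logarithm of the Laplace transform, which leaves only the second moment of a Gaussian variable. Second, we invert the transform in one variable only. Positivity then holds term by term, by identity (4) below. There is no Lévy density to compute, and there are no Bessel functions or binomial sums to compare. One calculation covers all means and all signs of the correlation, and it proves both implications. The only outside result used is Bernstein's theorem.

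## 2. Feller's criterion

A smooth function $f$ on $(0,\infty)^2$ is *completely monotone* if $(-\partial_s)^j(-\partial_t)^kf(s,t)\ge0$ for all $j,k\ge0$. Bernstein's theorem in several variables [2, §4.2] says that these functions are exactly the Laplace transforms, finite on $(0,\infty)^2$, of positive measures on $[0,\infty)^2$.

The next lemma is the two-variable form of a classical criterion [4, XIII.7]. We include the usual proof.

**Lemma.** *A random vector in $[0,\infty)^2$ with Laplace transform $L(s,t)$ is infinitely divisible if and only if $-\partial_s\log L$ and $-\partial_t\log L$ are completely monotone.*

*Proof.* Convolution roots of a law on $[0,\infty)^2$ also live on $[0,\infty)^2$, and $L(0+,0+)=1$. So, by Bernstein's theorem, infinite divisibility means that $L^{1/n}$ is completely monotone for every $n\ge1$. For $\partial=\partial_s$ or $\partial_t$,

$$
-n\,\partial L^{1/n}=(-\partial\log L)\,L^{1/n}.
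$$

If both functions $-\partial\log L$ are completely monotone, then so is $L^{1/n}$, by Leibniz's rule and induction on the order of the derivative. Conversely, if every $L^{1/n}$ is completely monotone, then so is the left side. As $n\to\infty$, the right side converges with all its derivatives to $-\partial\log L$, which is therefore completely monotone. ∎

## 3. Proof of Theorem 2

Let $L(s,t)=E\,e^{-(s\eta_1^2+t\eta_2^2)/2}$ be the Laplace transform of $\eta^2/2$, and put

$$
M(s,t)=-2\,\partial_s\log L(s,t)=\frac{E\big[\eta_1^2\,e^{-(s\eta_1^2+t\eta_2^2)/2}\big]}{E\big[e^{-(s\eta_1^2+t\eta_2^2)/2}\big]}.
$$

Exchanging the two coordinates does not change $\kappa$. By the Lemma, it therefore suffices to show that $M$ is completely monotone if and only if $\kappa\ge0$.

**A formula for $M$.** The density of $\eta$ is proportional to

$$
\exp\big(-\tfrac12pz_1^2-\tfrac12qz_2^2+rz_1z_2+az_1+bz_2\big).
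$$

Thus $M$ is the second moment of $z_1$ under the Gaussian law obtained by replacing $p,q$ with $p+s,\,q+t$. Put

$$
u=p+s,\qquad w=\frac1{q+t}.
$$

Then $u-r^2w>0$, because $pq>r^2$. The new law has covariance matrix

$$
\begin{pmatrix}u&-r\\-r&1/w\end{pmatrix}^{-1}=\frac1{u-r^2w}\begin{pmatrix}1&rw\\ rw&uw\end{pmatrix},
$$

and its mean is this matrix applied to $(a,b)^{\mathsf T}$. Adding the variance and the squared mean of $z_1$ gives

$$
M=\frac1{u-r^2w}+\frac{(a+rbw)^2}{(u-r^2w)^2}
=\int_0^\infty e^{-ux}\,e^{r^2xw}\big(1+x(a+rbw)^2\big)\,dx. \tag{2}
$$

**Suppose $\kappa\ge0$.** For fixed $x>0$, expand

$$
e^{r^2xw}\big(1+x(a+rbw)^2\big)=\sum_{n\ge0}f_n(x)\,w^n. \tag{3}
$$

Then $f_0(x)=1+a^2x>0$. For $k\ge0$, with the convention $0^0=1$,

$$
\begin{aligned}
f_{k+1}(x)&=\frac{(r^2x)^k}{(k+1)!}\Big[r^2x(1+a^2x)+2(k+1)\,rabx+k(k+1)\,b^2\Big]\\
&=\frac{(r^2x)^k}{(k+1)!}\Big[\kappa x+(rax+kb)^2+kb^2\Big]\ \ge\ 0 .
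\end{aligned}
\tag{4}
$$

By (2) and (3),

$$
M(s,t)=\int_0^\infty\sum_{n\ge0}f_n(x)\,e^{-(p+s)x}(q+t)^{-n}\,dx.
$$

Each function $e^{-(p+s)x}(q+t)^{-n}$ is the Laplace transform of a positive measure: up to a constant, a point mass at $x$ times a gamma law (a point mass at $0$ if $n=0$). Since $f_n\ge0$, Tonelli's theorem shows that $M$ is also the Laplace transform of a positive measure. Hence $M$ is completely monotone.

**Suppose $\kappa<0$.** The rational expression in (2) gives

$$
\frac{\partial M}{\partial w}\Big|_{w=0}=\frac{\kappa}{u^2}+\frac{2r^2a^2}{u^3}.
$$

Fix $s$ so large that this is negative. Since $w\to0$ as $t\to\infty$, we have $\partial_tM=-w^2\,\partial_wM>0$ for large $t$. Hence $M$ is not completely monotone. ∎

## 4. Proof of Theorem 1

Apply Theorem 2 with $m=\alpha c$. Writing $d=\det\Gamma>0$, we have

$$
r=\frac{\Gamma_{12}}d,\qquad a=\frac{\alpha(\Gamma_{22}c_1-\Gamma_{12}c_2)}d,\qquad b=\frac{\alpha(\Gamma_{11}c_2-\Gamma_{12}c_1)}d.
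$$

Therefore $d^3\kappa=d\,\Gamma_{12}^2+2\alpha^2\Delta$, where

$$
\Delta=\Gamma_{12}\,(\Gamma_{22}c_1-\Gamma_{12}c_2)(\Gamma_{11}c_2-\Gamma_{12}c_1).
$$

If $\Delta<0$, the conclusion of Theorem 1 holds with

$$
\boxed{\ \alpha_0^2=\frac{\Gamma_{12}^2\,\det\Gamma}{2\,|\Delta|}\ }
$$

It remains to check that $\Delta<0$ when (1) fails. If $c_2=0$, then $\Delta=-\Gamma_{12}^2\Gamma_{22}c_1^2<0$, and the case $c_1=0$ is symmetric. Otherwise $\Delta=c_1c_2\Gamma_{12}\,AB$, where

$$
A=\Gamma_{11}-\frac{c_1}{c_2}\Gamma_{12},\qquad B=\Gamma_{22}-\frac{c_2}{c_1}\Gamma_{12}.
$$

If $c_1c_2\Gamma_{12}<0$, then $A,B>0$, so $\Delta<0$. If $c_1c_2\Gamma_{12}>0$, the failure of (1) means that one of $A,B$ is negative. The other is then positive, because

$$
c_2^2A+c_1^2B=\operatorname{Var}(c_2G_1-c_1G_2)>0.
$$

So again $\Delta<0$. ∎

## 5. The degenerate cases

This section is not used above. It shows that the assumptions of Theorem 1 exclude only cases in which no critical point $0<\alpha_0<\infty$ exists.

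If $\Gamma$ is invertible and either $\Gamma_{12}=0$ or $c=0$, then $\kappa=r^2\ge0$. So $(G+\alpha c)^2$ is infinitely divisible for every $\alpha$. In particular, the square of any single Gaussian variable is infinitely divisible.

If $\Gamma$ is singular, write $G=(\sigma_1Z,\sigma_2Z)$ with $Z$ standard normal. Then $(G+\alpha c)^2$ is the image of $(Z,Z^2)$ under an affine map with determinant

$$
2\alpha\,\sigma_1\sigma_2(c_1\sigma_2-c_2\sigma_1).
$$

If this determinant vanishes, $(G+\alpha c)^2$ is an affine function of a single Gaussian square, so it is infinitely divisible. Otherwise it is not infinitely divisible, because $(Z,Z^2)$ is not a sum of two independent identically distributed vectors. Indeed, if $y\ne y'$ were in the support of a summand, then $2y$, $y+y'$ and $2y'$ would be three distinct collinear points on a parabola.

Thus, for singular $\Gamma$, infinite divisibility holds either for all $\alpha$ or only for $\alpha=0$. If also $\Gamma_{12}\neq0$, $c\neq0$ and (1) fails, then $c$ is not a multiple of $(\sigma_1,\sigma_2)$, so the second alternative occurs. In this case, which [8] sets aside as obvious, the conclusion of Theorem 1 must be read with $\alpha_0=0$.

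## References

1. R. B. Bapat, Infinite divisibility of multivariate gamma distributions and M-matrices, *Sankhyā Ser. A* 51 (1989), 73–78.
2. S. Bochner, *Harmonic Analysis and the Theory of Probability*, University of California Press, 1955.
3. N. Eisenbaum and H. Kaspi, A characterization of the infinitely divisible squared Gaussian processes, *Ann. Probab.* 34 (2006), 728–742.
4. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
5. R. C. Griffiths, Characterization of infinitely divisible multivariate gamma distributions, *J. Multivariate Anal.* 15 (1984), 13–20.
6. H. Kogan, On critical points for Gaussian vectors with infinitely divisible squares, arXiv:1303.5450 (2013).
7. M. B. Marcus and J. Rosen, Infinite divisibility of Gaussian squares with non-zero means, *Electron. Commun. Probab.* 13 (2008), 364–376.
8. M. B. Marcus and J. Rosen, Existence of a critical point for the infinite divisibility of squares of Gaussian vectors in $R^2$ with non-zero mean, *Electron. J. Probab.* 14 (2009), 1417–1455. References in the text are to the version arXiv:0806.3188.
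9. G. Zhao, Stochastic operator algebras: intrinsic cumulant geometry, arXiv:2606.29292 (2026).
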